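\documentclass[12pt]{amsart}

\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\un}{\mathbf{1}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Coim}{\operatorname{Coim}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Corr}{\operatorname{Corr}}
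\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\cl}{{c\ell}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Weil}{\mathbf{Weil}}
\newcommand{\rig}{{\mathrm{rig}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rks}[thm]{Remarks}

\begin{document}
\title{A short construction of the universal Weil cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Kahn proved that there is a universal Weil cohomology over any field, for additive as well as for rigid abelian tensor categories of coefficients, with or without the Lefschetz axioms. We obtain these four statements from one elementary argument: take the product of all Weil cohomologies of bounded size, and keep the subcategory generated by the structure morphisms.
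\end{abstract}
\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the following result of Barbieri-Viale and Kahn \cite[Th. 1]{BVK}.

\begin{Thm}\label{tmain} A universal Weil cohomology exists over every field $k$.
\end{Thm}

The statement stands for four representability theorems \cite[Th. 5.2.1, Cor. 5.2.2 and Th. 8.4.1]{BVK}, relative to an admissible class of smooth projective $k$-varieties. Their solutions form a commutative square
\begin{equation}\label{square}
\begin{CD}
(\sW,W)@>>> (\sW_\ab,W_\ab)\\
@VVV @VVV\\
(\sW^+,W^+)@>>> (\sW_\ab^+,W_\ab^+).
\end{CD}
\end{equation}
The left column concerns Weil cohomologies with values in additive $\otimes$-categories, the right column those with values in rigid abelian ones. In the second row the cohomologies are \emph{tight}: they satisfy further axioms, among which Weak and Strong Lefschetz. All four categories are rigid. We prove all of this; the precise statements are Theorem \ref{trep} and Corollary \ref{csquare}.

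The original proof builds $\sW$ in stages. The axioms are first translated into properties of a functor on Chow correspondences. Levine's universal external product \cite{levine} is applied to $\Corr\times\N$. The result is made additive, and then localised with the help of \cite[App. A]{KS}. The Lefschetz object is inverted using a criterion of Voevodsky \cite{voe}, and rigidity is proved last. A further localisation gives $\sW^+$. The right column requires the main theorem of \cite{BVKT}, which rests on Freyd's free abelian category, on its tensor structure \cite{BVHP} and on a Serre quotient. Barbieri-Viale has since given a shorter treatment of the abelian case \cite[Th. 3.1]{BV}, based on the same constructions. None of these constructions is needed below.

\subsection{Construction} A Weil cohomology is a family of objects and morphisms in a rigid $\otimes$-category, and each of its axioms says either that two morphisms are equal or that a morphism is invertible. Hence a product of Weil cohomologies is a Weil cohomology, with values in the product of the categories. Let $W$ be the product of all those of bounded size, and let $\sW$ be the (non-full) subcategory generated by $W$. Every Weil cohomology is the image of $W$ under a projection, and a functor on $\sW$ which commutes strictly with the operations is determined by its effect on $W$ (Proposition \ref{pstrict}). To deal with arbitrary $\otimes$-functors $F,G$, we apply this very property to the category of pairs $(A,\,FA\iso GA)$ (Proposition \ref{piso}).

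This is the whole proof, and it takes up Section \ref{suniv}. For the right column of \eqref{square} one counts kernels and cokernels among the operations; for the second row one lengthens the list of axioms. Section \ref{sweil} recalls the axioms, and Section \ref{smain} draws the conclusion.

\subsection{Sources of the method} The notion of Weil cohomology used here and the universal problems are those of \cite{BVK}. Axioms given by commutative diagrams and invertible maps are the ``decorations'' of \cite[\S 1]{BV}. Finding a free object inside a product is Birkhoff's method \cite{birkhoff}, which also underlies Freyd's initial object theorem \cite[V.6]{mcl}. The category of pairs is an iso-inserter, and the strictness of its projection is a standard point of two-dimensional algebra \cite[\S 2]{BKP}. General $2$-categorical adjoint functor theorems in the same spirit are proved in \cite{dostal} and \cite{BLV}. Our contribution is to observe that these classical ideas apply directly to Weil cohomologies, abelian-valued ones included. We use no theorem from the works just cited.

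\subsection{What is left aside} We do not compute morphisms in $\sW$, and we do not return to the results of \cite{BVK} on Andr\'e's motives and on the standard conjectures.

\section{Reminders on $\otimes$-categories}

\subsection{Terminology} Here a \emph{$\otimes$-category} is an additive symmetric monoidal category with biadditive tensor product, and a \emph{$\otimes$-functor} is an additive strong symmetric monoidal functor.

A \emph{dual} of an object $A$ is an object $A^\vee$ with morphisms $\ev:A^\vee\otimes A\to\un$ and $\coev:\un\to A\otimes A^\vee$ satisfying the two triangle identities. A $\otimes$-functor carries duals to duals, and an isomorphism $A\iso B$ induces a unique isomorphism $A^\vee\iso B^\vee$ compatible with $\ev$ and $\coev$. An object is invertible if and only if it has a dual and $\ev$ is an isomorphism. The dualisable objects of a $\otimes$-category $\sC$ form a full rigid $\otimes$-subcategory $\sC_\rig$.

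\subsection{Notation} We write $\Add^\otimes$ for the $2$-category of $\otimes$-categories, $\otimes$-functors and $\otimes$-natural isomorphisms, $\Add^\rig$ for its restriction to rigid categories, and $\Ex^\rig$ for its restriction to rigid abelian categories and exact functors. As in \cite{BVK}, the ring $\End(\un)$ is not required to be a field. The letter $\K$ denotes either $\Add^\rig$ (the \emph{additive case}) or $\Ex^\rig$ (the \emph{abelian case}).

Our $\otimes$-categories may be large. We assume that the axiom of choice applies to them, as it does if one works with universes.

\subsection{Frames} To speak of equality of functors, we fix some choices.

\begin{defn} A \emph{frame} on $\sC\in\K$ is a choice of a zero object, of a direct sum for each pair of objects, of a dual for each object and, in the abelian case, of a kernel and a cokernel for each morphism. Each choice includes the structural morphisms: injections and projections, $\ev$ and $\coev$, and so on.

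A $\otimes$-functor $F$ between framed categories is \emph{strict} if its isomorphisms $FA\otimes FB\iso F(A\otimes B)$ and $\un\iso F\un$ are identities and if it carries each choice to the corresponding choice.
\end{defn}

Every $\sC\in\K$ has a frame. In the abelian case, strict functors are exact.

\section{A universal construction}\label{suniv}

\subsection{Theories and models} A \emph{signature} $\Sigma$ consists of a set of \emph{letters} and a set of \emph{arrows} $a:w\to w'$, where $w,w'$ are \emph{words}, that is, formal tensor products of letters (the empty word is $\un$). A \emph{system} $H$ in a $\otimes$-category $\sC$ assigns an object $H(s)$ to each letter $s$, hence an object $H(w)$ to each word $w$, and a morphism $H(a):H(w)\to H(w')$ to each arrow. An \emph{isomorphism of systems} is a family of isomorphisms $\phi_s:H(s)\iso H'(s)$ whose tensor products $\phi_w$ satisfy $\phi_{w'}H(a)=H'(a)\phi_w$.

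A $\otimes$-functor $F:\sC\to\sC'$ gives a system $F_*H$ in $\sC'$. Its objects are the $F(H(s))$, and its morphisms are the $F(H(a))$, read through the canonical isomorphisms $(F_*H)(w)\iso F(H(w))$. We have $(GF)_*=G_*F_*$, and a $\otimes$-natural isomorphism $F\Rightarrow F'$ induces an isomorphism $F_*H\iso F'_*H$.

\begin{defn}\label{dtheory} An \emph{object formula} is built from the letters, $0$ and $\un$ by means of $\otimes$, $\oplus$ and ${}^\vee$. A \emph{morphism formula} goes from one object formula to another. It is built by composition, sum, difference and $\otimes$ from the arrows, the identity and zero morphisms, the associativity, unit and commutativity constraints and their inverses, and the structural morphisms of direct sums and duals.

A \emph{theory} is a signature together with a set of axioms, each of one of the two following types:
\begin{itemize}
\item[(E)] two given parallel morphism formulas have equal values;
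\item[(I)] a given morphism formula has an invertible value.
\end{itemize}
A \emph{model} is a system in a rigid $\otimes$-category which satisfies the axioms.
\end{defn}

We fix a theory, with signature $\Sigma$, until the end of this section.

\begin{lemma}\label{ltransfer} Let $H$ be a system in $\sC$, and let $F_j:\sC\to\sC_j$ be a family of $\otimes$-functors between rigid categories. If $H$ is a model, so are the $(F_j)_*H$. The converse holds if the $F_j$ are jointly faithful and jointly conservative.
\end{lemma}

\begin{proof} A $\otimes$-functor $F$ commutes with $0,\un,\otimes,\oplus$ and ${}^\vee$ up to canonical isomorphisms, compatible with the constraints and the structural morphisms. By induction on formulas, these isomorphisms identify the value of a morphism formula at $F_*H$ with the image under $F$ of its value at $H$. (For $F=\Id$, this shows that the choice of direct sums and duals does not matter.) Thus, if an axiom asks of $H$ that $f=g$, or that $f$ be invertible, it asks of $F_*H$ that $Ff=Fg$, or that $Ff$ be invertible. Both claims follow.
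\end{proof}

\subsection{The subcategory generated by a system} Let $H$ be a system in a framed category $\sC\in\K$. We write $\gen{H}$ for the subcategory of all objects and morphisms obtained from $\un$, the $H(s)$ and the $H(a)$ by finitely many of the following operations:
\begin{enumerate}
\item forming identities, zero morphisms, composites, sums, differences, tensor products and constraints;
\item forming the objects and morphisms chosen by the frame;
\item inverting a morphism which is invertible in $\sC$;
\item in the abelian case, when $fg=0$: factoring $g$ through $\Ker f$, or $f$ through $\Coker g$.
\end{enumerate}
Let $\aleph$ be an infinite cardinal bounding the number of letters and arrows of $\Sigma$.

\begin{lemma}\label{lgen} a) The category $\gen{H}$ is a framed object of $\K$ with at most $\aleph$ morphisms. Its inclusion into $\sC$ is strict, faithful and conservative.\\
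b) If $H$ is a model in $\sC$, it is a model in $\gen{H}$.\\
c) Two strict functors $F,G:\gen{H}\to\sC'$ such that $F_*H=G_*H$ are equal.
\end{lemma}

\begin{proof} a) The bound holds because there are finitely many operations, each with finitely many arguments. By (1) and (2), $\gen{H}$ is a rigid $\otimes$-category, and by (3) the inclusion is conservative. In the abelian case, the chosen kernels and cokernels keep their universal property in $\gen{H}$ by (4). The canonical morphism $\Coim f\to\IM f$ of $\gen{H}$ is therefore the one of $\sC$, and it is invertible by (3). So $\gen{H}$ is abelian. The inclusion is strict and faithful by construction.

b) follows from a) and Lemma \ref{ltransfer}.

c) The two functors agree on $\un$, the $H(s)$ and the $H(a)$. They commute with (1) and (2) by strictness. They also commute with (3) and (4), because inverses and factorisations through a kernel or a cokernel are unique. Hence they agree everywhere.
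\end{proof}

\subsection{The universal model}

\begin{prop}\label{pstrict} There exist a small framed category $\sW\in\K$ and a model $W$ in $\sW$ with the following property: for any model $H$ in a framed category $\sC\in\K$, there is a unique strict functor $F_H:\sW\to\sC$ such that $(F_H)_*W=H$.
\end{prop}

\begin{proof} Consider all pairs $(\sD_j,H_j)$ formed of a framed category $\sD_j\in\K$, whose objects and morphisms are taken from a fixed set of cardinality $\aleph$, and of a model $H_j$ in $\sD_j$. These pairs form a set. The product $\prod_j\sD_j$, with all its structure defined componentwise, is a framed object of $\K$. Its projections are strict, jointly faithful and jointly conservative. By Lemma \ref{ltransfer}, the system $W=(H_j)_j$ is a model. Put
\[\sW=\gen{W}\subseteq \prod_j\sD_j .\]
By Lemma \ref{lgen} a) and b), $\sW$ is a framed object of $\K$ and $W$ is a model in it.

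Let $H$ be a model in $\sC$. By the same lemma and transport of structure, there are an index $j$ and a strict isomorphism $\sD_j\iso\gen{H}$ carrying $H_j$ to $H$. The composition
\[\sW\inj\prod_j\sD_j\to\sD_j\iso\gen{H}\inj\sC\]
is strict and carries $W$ to $H$. It is unique by Lemma \ref{lgen} c).
\end{proof}

\begin{prop}\label{piso} Let $F,G:\sW\to\sC$ be two $1$-morphisms of $\K$, not necessarily strict. Any isomorphism of systems $\phi:F_*W\iso G_*W$ is induced by a unique $\otimes$-natural isomorphism $\theta:F\Rightarrow G$.
\end{prop}

\begin{proof} Let $\sE$ be the category of pairs $(A,t)$ with $A\in\sW$ and $t:FA\iso GA$, a morphism $(A,t)\to(B,t')$ being a morphism $f:A\to B$ such that $t'\circ Ff=Gf\circ t$. The forgetful functor $p:\sE\to\sW$ is faithful and conservative. Provide $A\otimes B$ and $\un$ with the isomorphisms
\[F(A\otimes B)\simeq FA\otimes FB\xrightarrow{t\otimes t'}GA\otimes GB\simeq G(A\otimes B),\qquad F\un\simeq\un\simeq G\un.\]
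Since $F$ and $G$ are $\otimes$-functors, the constraints of $\sW$ are then morphisms of $\sE$. So $\sE$ is preadditive and symmetric monoidal, with biadditive tensor product.

Next we lift the frame. Let $(A,t),(B,t')\in\sE$, and let $Z$ be one of the chosen objects $0$, $A\oplus B$, $A^\vee$ or, in the abelian case, $\Ker f$ or $\Coker f$ for some $f:(A,t)\to(B,t')$. Both $F$ and $G$ preserve the construction in question. Therefore
\begin{itemize}
\item[$(*)$] there is exactly one isomorphism $FZ\iso GZ$ for which the structural morphisms of $Z$ are morphisms of $\sE$.
\end{itemize}
The lifted objects are a zero object, a direct sum and a dual in $\sE$, since these notions are defined by identities and $p$ is faithful. The lifted kernel $\iota:\Ker f\to A$ is a kernel in $\sE$. Indeed, if $g$ is a morphism of $\sE$ with $fg=0$, the equation which says that its factorisation through $\iota$ lies in $\sE$ may be checked after composing with the monomorphism $G\iota$, where it holds because $g$ and $\iota$ lie in $\sE$. Cokernels are treated dually, and $\Coim f\to\IM f$ is invertible because $p$ is conservative. Thus $\sE$ is a framed object of $\K$ and $p$ is strict.

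The formula $S(A)=(A,\theta_A)$ identifies $\otimes$-natural isomorphisms $\theta:F\Rightarrow G$ with those sections $S$ of $p$ which commute with $\otimes$ and $\un$. By $(*)$, these are exactly the strict sections of $p$. In the same way, the hypothesis on $\phi$ says that the objects $(W(s),\phi_s)$ and the morphisms $W(a)$ form a system $W^\phi$ in $\sE$, and $\theta$ induces $\phi$ if and only if $S_*W=W^\phi$.

Now $p_*W^\phi=W$, so $W^\phi$ is a model by Lemma \ref{ltransfer}. By Proposition \ref{pstrict}, there is a unique strict $S:\sW\to\sE$ with $S_*W=W^\phi$. It is a section of $p$ by the uniqueness in that proposition, since $pS$ is strict and $(pS)_*W=W$.
\end{proof}

\section{Generalised Weil cohomologies}\label{sweil}

Let $\sV$ be a small full subcategory of the category of smooth projective $k$-varieties. We assume that it is \emph{admissible}: it contains $\Spec k$ and is stable under products, coproducts and passage to connected components. As the axioms refer to $\P^1$, we take $\P^1\in\sV$.

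In \cite{BVK}, Weil cohomologies are defined by a list of axioms, while the representability theorem is stated for functors on Chow correspondences. We recall both versions and prove the theorem for each, so that we do not need to compare them.

\subsection{The axioms} The following is \cite[Def. 4.2.1]{BVK}. We have sorted the axioms by type and moved the Tate twists to the other side of the morphisms.

\begin{defn}\label{dweil} A \emph{Weil cohomology} on $\sV$ with values in a $\otimes$-category $\sC$ consists of dualisable objects $L$ and $H^i(X)$ ($X\in\sV$, $i\in\Z$) and of morphisms
\begin{align*}
f^*&:H^i(Y)\to H^i(X) &&(f:X\to Y),\\
\kappa&:H^i(X)\otimes H^j(Y)\to H^{i+j}(X\times Y),\\
\upsilon&:\un\to H^0(\Spec k),\\
\Tr_X&:H^{2n}(X)\to L^{\otimes n} &&(X\text{ of pure dimension }n),\\
\cl(\alpha)&:L^{\otimes i}\to H^{2i}(X) &&(\alpha\in CH^i(X)_\Q).
\end{align*}
Write $\cup=\Delta_X^*\circ\kappa$. The axioms of type (E) are:
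\begin{itemize}
\item the $H^i$ are functors, and $\kappa$ is natural, associative and graded commutative, with unit $\upsilon$;
\item the identity of $H^i(X)$ is zero for $i\notin[0,2\dim X]$, and so is that of $H^1(\P^1)$;
\item $\Tr_{X\times Y}\circ\kappa=\Tr_X\otimes\Tr_Y$;
\item $\cl$ is additive, commutes with pull-backs, and carries external products to $\kappa$-products and intersection products to $\cup$-products;
\item $\Tr_X\circ\,\cl(x)$ is multiplication by $[k(x):k]$ for each closed point $x$ of $X$.
\end{itemize}
The axioms of type (I) ask that the following morphisms be invertible:
\begin{itemize}
\item $\ev:L^\vee\otimes L\to\un$;
\item $\upsilon$ and, for $m\ge0$, the K\"unneth morphism
\[\bigoplus_{i=0}^m H^i(X)\otimes H^{m-i}(Y)\to H^m(X\times Y);\]
\item $\Tr_X$ for $X$ geometrically connected, in particular for $\Spec k$ and $\P^1$;
\item the morphism $H^{2n-i}(X)\to H^i(X)^\vee\otimes L^{\otimes n}$ adjoint to the Poincar\'e pairing $\Tr_X\circ\,\cup$, for $X$ of pure dimension $n$.
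\end{itemize}
\end{defn}

Thus a Weil cohomology with values in $\sC$ is a model in $\sC_\rig$ of a theory in the sense of Definition \ref{dtheory}. There is no need to require $\Q$-linearity. Indeed, $q\mapsto\Tr_{\Spec k}\circ\,\cl(q)$ is an additive map $\Q\to\End(\un)$ sending $1$ to $1$, so $\End(\un)$ is a $\Q$-algebra and both $\sC$ and $\cl$ are $\Q$-linear.

\subsection{The version with Chow correspondences} Let $\Corr$ be the $\otimes$-category of Chow correspondences on $\sV$, so that $\Corr(X,Y)=CH^n(X\times Y)_\Q$ for $X$ of pure dimension $n$. Categories of graded objects are given the Koszul commutativity constraint. The following notion is the one used in \cite[Def. 5.1.2]{BVK}.

\begin{defn}\label{dcorr} A \emph{Weil cohomology on $\Corr$} with values in $\sC$ consists of an invertible object $L\in\sC$, a $\otimes$-functor $H^*:\Corr\to\sC^\N$ and an isomorphism $\Tr:H^2(\P^1)\iso L$, such that $H^1(\P^1)=0$ and $H^0(\Spec k)\to H^0(X)$ is invertible for $X$ geometrically connected.
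\end{defn}

For $\sC$ rigid, these are again the models of a theory. Its letters are $L$ and the $H^i(X)$ for $i\ge0$. Its arrows are $\kappa$, $\upsilon$, $\Tr$ and the $H^i(\gamma)$ for all correspondences $\gamma$. The axioms of type (E) say that the $H^i$ are additive functors, that $\kappa$ is natural, associative and graded commutative with unit $\upsilon$, and that $H^1(\P^1)$ and the $H^i(\Spec k)$, $i>0$, vanish. Those of type (I) concern $\ev:L^\vee\otimes L\to\un$, $\upsilon$, the K\"unneth morphisms, $\Tr$, and $H^0(\Spec k)\to H^0(X)$ for $X$ geometrically connected.

The next lemma is the usual deduction of Poincar\'e duality from the duality of motives. Its role is to show that, in this version too, nothing is lost by considering only rigid categories and invertible morphisms.

\begin{lemma}\label{ldual} a) In Definition \ref{dcorr}, $H^i(X)$ is dualisable, and it is zero for $i>2\dim X$.\\
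b) Let $(H^*,\Tr)$ and $({H'}^*,\Tr')$ be two Weil cohomologies on $\Corr$ with the same $\sC$ and $L$. Any $\otimes$-natural transformation $\phi:H^*\Rightarrow{H'}^*$ such that $\Tr'\circ\,\phi_{\P^1}=\Tr$ is invertible.
\end{lemma}

\begin{proof} By additivity we may assume $X$ of pure dimension $n$. We use the following standard facts on effective Chow motives, that is, on the pseudo-abelian hull of $\Corr$ \cite[\S 1]{scholl}. One has $h(\P^1)=\un\oplus\L$, and the commutativity constraint of $\L\otimes\L$ is the identity. The diagonal of $X$ defines morphisms
\[\delta:\L^{\otimes n}\to h(X)\otimes h(X),\qquad \epsilon:h(X)\otimes h(X)\to\L^{\otimes n}\]
such that $(1\otimes\epsilon)(\delta\otimes1)$ and $(\epsilon\otimes1)(1\otimes\delta)$ are the commutativity constraints between $\L^{\otimes n}$ and $h(X)$.

a) Let $\sG$ be the $\otimes$-category of bounded below $\Z$-graded objects in the pseudo-abelian hull of $\sC$. Then $H^*$ extends to a $\otimes$-functor from effective motives to $\sG$. Put $\Lambda=H^*(\L)$, so that $\Lambda_2\simeq L$. For $j\ne2$, the commutativity constraint of $\Lambda\otimes\Lambda$ maps the summand $\Lambda_2\otimes\Lambda_j$ to the different summand $\Lambda_j\otimes\Lambda_2$. As this constraint is the identity, $\Lambda_2\otimes\Lambda_j=0$, whence $\Lambda_j=0$. So $\Lambda$ is invertible in $\sG$.

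After tensoring with $\Lambda^{\otimes-n}$, the images of $\delta$ and $\epsilon$ make $N=H^*(X)\otimes\Lambda^{\otimes-n}$ a dual of $H^*(X)$. Taking homogeneous components in the triangle identities, we find that $N_{-i}\simeq H^{2n-i}(X)\otimes L^{\otimes-n}$ is a dual of $H^i(X)$. This object lies in $\sC$, and it is zero if $i>2n$.

b) The condition on traces makes $\phi_\L$ invertible. So $\phi_X$ and $\phi_\L$ induce a morphism $\psi:N\to N'$. By naturality with respect to $\delta$ and $\epsilon$, the pair $(\phi_X,\psi)$ commutes with $\coev$ and $\ev$. The triangle identities then show that the transpose of $\psi$ is a two-sided inverse of $\phi_X$ (compare \cite[I.5.2.3]{saa}).
\end{proof}

\subsection{Tight Weil cohomologies}\label{stight} Suppose $\sV$ stable under smooth hyperplane sections. Let $X\in\sV$ be connected of dimension $n$, and let $Y\subset X$ be a smooth connected hyperplane section with the same field of constants. A Weil cohomology is \emph{tight} \cite[Def. 8.3.4]{BVK} if the following morphisms are invertible, the first two for all such $(X,Y)$ and the last two for all $X\in\sV$:
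\begin{itemize}
\item the restriction $H^l(X)\to H^l(Y)$ for $l\le n-2$;
\item the cup-product with $\cl(Y)^j$, $H^{n-j}(X)\otimes L^{\otimes j}\to H^{n+j}(X)$, for $0\le j\le n$;
\item $H^0(\pi_0(X))\to H^0(X)$, where $\pi_0(X)$ is the scheme of constants;
\item $H^1(T_X)\to H^1(X)$, where $T_X$ is the Albanese torsor.
\end{itemize}
These are axioms of type (I). In the version of Definition \ref{dcorr}, one writes the second with $H^2(\P^1)$ in place of $L$ and with the action of the correspondence $\P^1\times Y\in\Corr(\P^1,X)$ in place of $\cl(Y)$.

If $\pi_0(X)$ or $T_X$ is not in $\sV$, the corresponding condition is read as in \cite[\S 7.3 and Def. 8.2.1]{BVK}: the projector defining the summand $h^l(X)$ of $h(X)$ acts as the identity on $H^l(X)$, where $l=0$ or $1$. This is an axiom of type (E). (In the version of Definition \ref{dweil}, write it after composing with the Poincar\'e pairing.) In all cases, tight Weil cohomologies are the models of a theory.

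\section{The main theorem}\label{smain}

\subsection{The $2$-functor of Weil cohomologies} As in \cite[\S 5.1]{BVK}, let $\Add^\otimes_*$ be the $2$-category of pairs $(\sC,L)$ with $\sC\in\Add^\otimes$ and $L\in\sC$ invertible. A $1$-morphism $(\sC,L)\to(\sC',L')$ is a pair $(F,u)$ formed of a $\otimes$-functor and an isomorphism $u:FL\iso L'$. A $2$-morphism $(F,u)\Rightarrow(G,v)$ is a $\otimes$-natural isomorphism $\theta$ such that $v\circ\theta_L=u$. The $2$-categories $\Add^\rig_*$ and $\Ex^\rig_*$ are defined in the same way.

Fix either Definition \ref{dweil} or Definition \ref{dcorr}. Let $\Weil(\sC,L)$ be the category of Weil cohomologies with values in $\sC$ whose invertible object is the given $L$. Its morphisms are the isomorphisms of systems which are the identity on $L$. For Definition \ref{dcorr}, this is the category of \cite[Def. 5.1.2]{BVK} by Lemma \ref{ldual}.\footnote{The natural transformations there are understood to be compatible with $\otimes$, as in the proof of \cite[Lemma 5.1.3]{BVK}.} Let $\Weil^+(\sC,L)$ be the full subcategory of tight Weil cohomologies, when $\sV$ is as in \S\ref{stight}.

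Both are strict $2$-functors of $(\sC,L)$: the push-forward $(F,u)_*H$ is $F_*H$, with $FL$ replaced by $L'$ by means of $u$.

\subsection{The representability theorem}

\begin{thm}\label{trep} a) There exist $(\sW,L_W)\in\Add^\rig_*$, with $\sW$ framed, and $W\in\Weil(\sW,L_W)$ such that, for any $(\sC,L)\in\Add^\otimes_*$, the functor
\begin{equation}\label{erep}
\Add^\otimes_*((\sW,L_W),(\sC,L))\to\Weil(\sC,L),\qquad (F,u)\mapsto(F,u)_*W
\end{equation}
is fully faithful and surjective on objects. For any frame on $\sC_\rig$, it restricts to an isomorphism of categories on the full subcategory of the $(F,1_L)$ with $F:\sW\to\sC_\rig$ strict.\\
b) The same holds with $\Ex^\rig_*$ in place of both $\Add^\rig_*$ and $\Add^\otimes_*$, for a pair $(\sW_\ab,W_\ab)$.\\
c) If $\sV$ is stable under smooth hyperplane sections, a) and b) also hold for $\Weil^+$, with pairs $(\sW^+,W^+)$ and $(\sW^+_\ab,W^+_\ab)$.
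\end{thm}

\begin{proof} Take $\K=\Add^\rig$ for a) and $\K=\Ex^\rig$ for b). Apply Proposition \ref{pstrict} to the theory of Weil cohomologies, or to that of tight Weil cohomologies for c). In each case write $(\sW,W)$ for the resulting pair and $L_W$ for the value of $W$ at the letter $L$.

As $\sW$ is rigid, any $\otimes$-functor $\sW\to\sC$ takes its values in $\sC_\rig$. So does any Weil cohomology, by Definition \ref{dweil} or Lemma \ref{ldual} a). We may therefore assume $\sC\in\K$, and we choose a frame on it.

By Proposition \ref{pstrict}, each $H\in\Weil(\sC,L)$ is equal to $(F,1_L)_*W$ for a unique strict $F$. It remains to prove that \eqref{erep} is fully faithful. A morphism $(F,u)_*W\to(G,v)_*W$ in $\Weil(\sC,L)$ is the same as an isomorphism of systems $F_*W\iso G_*W$ whose component at the letter $L$ is $v^{-1}u$. By Proposition \ref{piso}, it is induced by a unique $\theta:F\Rightarrow G$. We have $\theta_{L_W}=v^{-1}u$, so $\theta$ is a $2$-morphism $(F,u)\Rightarrow(G,v)$.
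\end{proof}

\begin{cor}\label{csquare} The four universal Weil cohomologies are related by a commutative square \eqref{square} of $\otimes$-functors, whose right vertical functor is exact. For any $\sA\in\Ex^\rig$, composition with the top functor is an equivalence
\[\Ex^\rig(\sW_\ab,\sA)\iso\Add^\rig(\sW,\sA),\]
and similarly for the bottom one. In other words, $\sW_\ab$ and $\sW^+_\ab$ are the categories denoted by $T(\sW)$ and $T(\sW^+)$ in \cite{BVKT,BVK}.
\end{cor}

\begin{proof} A frame in the abelian case contains a frame in the additive case. So Proposition \ref{pstrict} provides the four functors, and its uniqueness statement shows that the square commutes. By Propositions \ref{pstrict} and \ref{piso}, the two displayed categories are equivalent, in a compatible way, to the groupoid of models in $\sA$.
\end{proof}

This completes the proof of Theorem \ref{tmain}.

\begin{rks} a) In \cite[\S 5.2]{BVK}, strict $2$-representability is expressed by saying that \eqref{erep} is an isomorphism of categories. This presupposes a normalisation of the $1$-morphisms, such as the one in Theorem \ref{trep}, because no pair $(\sW,W)$ makes \eqref{erep} bijective on all strong $\otimes$-functors. To see this, let $\sC$ be the category of finite-dimensional graded $\Q_\ell$-vector spaces ($\ell\ne\operatorname{char}k$), with the commutativity constraint without signs. Let $H$ be $\ell$-adic cohomology, with $H^i$ placed in degree $i$ and $L$ in degree $2$. Suppose that $(F,u)_*W=H$, and put $A=\un\oplus L_W$. Since $FA$ is not concentrated in one degree, $A$ is not the value of $W$ at a word. Replacing $FA$ by an isomorphic copy then changes $F$ without changing $(F,u)_*W$.

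b) Any further axioms of type (E) or (I) may be added without changing the proof. For instance, the equations $\cl(\alpha)=0$, or $H^i(\gamma)=0$, for all cycles which are trivial for a given adequate equivalence relation yield \cite[Th. 5.3.2]{BVK}.
\end{rks}

\end{document}
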